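# The order parameter–entropy relation in Ising systems: an exact criterion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landau theory makes the excess entropy $\Delta s$ proportional to the square of the order parameter $Q$. The failure of this relation has been proposed as a signature of critical fluctuations, on the basis of assumed power laws. Here the isothermal form of the relation is settled without that assumption. For every translation-invariant Ising ferromagnet with a continuous transition, the entropy removed by a field satisfies $\Delta s/Q^2\to0$ at the critical point if and only if the critical correlation function is not square summable. The same condition is necessary and sufficient for the Curie–Weiss law to fail. The Landau relation therefore breaks down on the square and simple cubic lattices, and also in four dimensions. No exact solution, reflection positivity or scaling hypothesis enters the criterion. The zero-field limit below $T_c$ is not settled.

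## 1. Introduction

Whether a measured transition is governed by fluctuations or by a Landau potential is hard to decide from the order parameter alone. Consider the potential

$$\Delta G=\tfrac12A(T-T_c)Q^2+\tfrac14A_4Q^4+\tfrac16A_6Q^6-HQ, \tag{1}$$

with constant coefficients. It can imitate non-classical exponents, but its entropy is always $s_0(T)-\tfrac12AQ^2$. Martín-Olalla *et al.* [1] turned this into a test. They inserted the accepted power laws for $Q$ and the specific heat, obtained $\Delta s/Q^2\propto\epsilon^\kappa$ with $\epsilon=1-T/T_c$, and compared three crystals with the result. The test was later applied to molecular magnets [2]. It presupposes the critical exponents, and it depends on the baseline $s_0(T)$.

Rigorous theory supplies a sufficient condition for classical behaviour: the bubble sum, that is, the sum of the squared critical correlations, should be finite [3–6]. Duminil-Copin and Panis [7] proved that this sum diverges for the nearest-neighbour Ising model in three and four dimensions. Li, Mei and Xia [8], using estimates of Huang, related the critical isotherm of the cubic lattice to its correlation function. To my knowledge it has not been shown that a divergent bubble destroys the entropy relation or the Curie–Weiss law.

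The present paper proves this converse for arbitrary summable ferromagnetic couplings. The entropy is compared at two fields and one temperature, so that $s_0(T)$ cancels. The proof uses random currents and backbones [4] and an inequality of Ding, Song and Sun [9]. The averaging over many scales in Lemma 4 adapts the mixing argument of Aizenman and Duminil-Copin [10]; see also [11].

## 2. Entropy–order parameter relation in the critical region

Spins $\sigma_x=\pm1$ on $\mathbb Z^d$ have the weight

$$\exp\Big(K\sum_{\{x,y\}}J(x-y)\sigma_x\sigma_y+h\sum_x\sigma_x\Big),\qquad K=1/T .$$

The function $J\ge0$ is even and summable, and its support generates $\mathbb Z^d$. Assume that $0<T_c<\infty$ and that the spontaneous magnetization vanishes at $T_c$. Zero field always means $h\downarrow0$.

Let $s$ be the entropy per site and $\chi$ the zero-field susceptibility. For $h>0$ put

$$Q=\langle\sigma_0\rangle,\qquad \Delta s=s(T,0)-s(T,h).$$

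Potential (1) gives $\Delta s/Q^2=A/2$ for all $T\ge T_c$. Let $G(x)$ be $\langle\sigma_0\sigma_x\rangle$ at the critical point, and put

$$\Lambda_R=[-R,R]^d\cap\mathbb Z^d,\qquad B(R)=\sum_{x\in\Lambda_R}G(x)^2,\qquad B=B(\infty).$$

**Theorem.** *The following are equivalent.*

*(i) $B=\infty$.*

*(ii) $\Delta s/Q^2\to0$ as $(T,h)\to(T_c,0)$ with $h>0$, from any direction.*

*(iii) $(T-T_c)\chi\to\infty$ as $T\downarrow T_c$.*

### 2.1 Reduction to a bond correlation

If $B<\infty$, then $(T-T_c)\chi$ is bounded [4, 5]. Thus (iii) implies (i).

Let $p$ be the pressure and $w=\frac12\sum_xJ(x)\langle\sigma_0\sigma_x\rangle$, so that $s=p-Kw-hQ$. With $\Delta w=w(h)-w(0)$, convexity of $p$ in $h$ gives

$$K\Delta w\le\Delta s\le K\Delta w+hQ. \tag{2}$$

Assume (ii) and fix $\eta>0$. Just above $T_c$ and for small $h$, we have $\Delta w\le\eta Q^2\le\eta h^2\chi^2$. Integrate over $K$, divide by $h^2$ and let $h\to0$. This gives

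$$\chi(K_2)-\chi(K_1)\le2\eta\int_{K_1}^{K_2}\chi^2\,dK.$$

Since $\chi$ is finite above $T_c$ and diverges there [12], it follows that $1/\chi\le2\eta(K_c-K)$. This is (iii).

From now on assume (i). Then $\sum G=\infty$, and concavity of $Q$ in $h$ [13] gives $h/Q\to0$ at the critical point. By (2), it remains to prove $\Delta w/Q^2\to0$.

A subscript $F$ will mean that a finite set $F$ of bonds has been deleted, and $[F]$ denotes its set of endpoints. For a bond $b=\{x,x'\}$ write $\sigma_b=\sigma_x\sigma_{x'}$. A semicolon denotes a covariance. Put

$$m_F(y)=\langle\sigma_y\rangle_F,\qquad D_F(y,b)=\langle\sigma_y;\sigma_b\rangle_F,\qquad \delta_F(v,y)=\langle\sigma_v\sigma_y\rangle_{F,h}-\langle\sigma_v\sigma_y\rangle_{F,0}.$$

The Griffiths and GHS [13] inequalities give $D_F\ge0$, $m_F\le Q$, and

$$0\le\delta_F(v,y)\le m_F(v)m_F(y),\qquad m_F(y)-m_{F\cup A}(y)\le CQ\sum_{p\in[A]}\langle\sigma_y\sigma_p\rangle . \tag{3}$$

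Constants $C$ and $c$ never depend on $F$.

By dominated convergence it suffices to show $\delta_\emptyset(0,\ell)/Q^2\to0$ for each $\ell$ with $J(\ell)>0$. Suppose instead that this ratio tends to $z>0$ along a sequence $(K,h)\to(K_c,0)$. Pass to a subsequence on which

$$e_F(y)=\lim\frac{m_F(y)}Q,\qquad \zeta_F(v,y)=\lim\frac{\delta_F(v,y)}{Q^2}$$

exist for all $F,v,y$. The critical Gibbs state is unique. Hence $\langle\sigma_y\sigma_u\rangle_F$ converges to its critical value $G_F(y,u)$, and $G(x)\to0$ at infinity. By (3),

$$0\le\zeta_F(v,y)\le e_F(v)e_F(y),\qquad e_F(u)\to1\quad(|u|\to\infty). \tag{4}$$

Write $b_u=\{u,u+\ell\}$ and $t=\tanh KJ(\ell)$.

The inequalities below are derived in a finite box, with the field represented by bonds to a ghost site $g$. They pass to infinite volume before the limit along the sequence is taken.

### 2.2 Two inequalities for the response to a bond

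**Lemma 1.** *If $b=\{x,x'\}$ and $m_F(x)<\langle\sigma_x\sigma_y\rangle_F$, then*

$$D_F(y,b)\ge\delta_F(b)\,\frac{\langle\sigma_y;\sigma_x\rangle_F}{m_F(x)}.$$

*Proof.* Multiply the weight by $1-\tau\sigma_y$, where $\tau=m_F(x)/\langle\sigma_x\sigma_y\rangle_F<1$. This adds a negative field at $y$ which makes the mean of $\sigma_x$ vanish.

In arbitrary real fields, the covariance of two spins is at most their zero-field correlation [9, Corollary 1.3]. Hence

$$\langle\sigma_b\rangle_F-\tau\langle\sigma_b\sigma_y\rangle_F\le\langle\sigma_b\rangle_{F,0}\,\big(1-\tau m_F(y)\big).$$

This reads $\delta_F(b)\le\tau\,[D_F(y,b)+\delta_F(b)m_F(y)]$, which is the claim. ∎

**Lemma 2.** *For a finite set $A$ of bonds,*

$$D_{F\cup A}(y,b)\ge D_F(y,b)-CQ\sum_{p\in[A]}\sum_{x,x'\in b}\big(\langle\sigma_y;\sigma_p\rangle_F+\langle\sigma_y;\sigma_x\rangle_F\big)\langle\sigma_p\sigma_{x'}\rangle .$$

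*Proof.* Take two random currents, the first with the sources of $\sigma_y\sigma_b\sigma_g$ and the second with none. By the switching lemma, $D_F(y,b)$ is the normalized weight of the pairs whose cluster $S$ of $y$ avoids $g$. This cluster contains exactly one endpoint of $b$. Summing the currents outside $S$ gives

$$D_F(y,b)=\sum_{(x,x')}\ \sum_{S\ni y,x;\ S\not\ni x'}w_S\,m_{F,S^c}(x'),\qquad w_S=W_S\,(Z_{S^c}/Z)^2 .$$

Here $(x,x')$ runs over the two orientations of $b$, and the subscript $S^c$ means that $S$ is removed. The factor $W_S$ is the weight of the connected pairs on $S$ with sources $\{y,x\}$ and $\emptyset$.

Summed over all $S\ni y,x$ avoiding $g$, these weights satisfy

$$\sum_Sw_S=\langle\sigma_y;\sigma_x\rangle_F,\qquad \sum_{S\ni p}w_S\le\langle\sigma_y;\sigma_p\rangle_F\,\langle\sigma_p\sigma_x\rangle .$$

For the second relation, condition on the cluster of $g$ and switch in its complement. This gives the product of the two zero-field correlations of the complement. The first factor averages to $\langle\sigma_y;\sigma_p\rangle_F$, and the second is bounded by Griffiths' inequality.

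Discard the sets $S$ that meet $[A]$, at a cost bounded by the second relation. For the other sets, deleting $A$ leaves $W_S$ unchanged and increases $Z_{S^c}/Z$. It lowers $m_{F,S^c}(x')$ by at most the bound in (3). ∎

Apply Lemma 2 with no bonds initially deleted and with $A=F$. Sum over $y$ and integrate over the field, using $\int_0^hQ\,\partial_hQ\,dh\le Q^2/2$. The result is

$$\zeta_F(b_u)\ge z-C\sum_{p\in[F]}\sum_{x\in b_u}G(x-p).$$

Thus $\zeta_F(b_u)\ge z/2$ for large $|u|$. For these $u$ and every $y$, Lemma 1 gives

$$\liminf\frac{D_F(y,b_u)}{Q}\ge\frac z2\,G_F(y,u). \tag{5}$$

### 2.3 Correlations far from a defect

The next step compares $f_y(u)=G_F(y,u)$ with $e_F(y)G(u)$.

**Lemma 3.** *For finitely supported $\mu\ge0$ put*

$$V=\sum_{u,u'}\mu_u\mu_{u'}\big[2G(u-y)+G(u-u')\big]G(u-u')-2\sum_u\mu_uG(u-y)e_F(u)+1 .$$

*Then $V\ge0$, and*

$$\sum_u\mu_uf_y(u)\ge e_F(y)-\sqrt V, \tag{6}$$

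$$\Big(\sum_u\mu_uf_y(u)e_F(u)\Big)^2\le e_F(y)\sum_{u,u'}\mu_u\mu_{u'}\big[2f_y(u)+e_F(y)G(u-u')\big]G(u-u'). \tag{7}$$

*Proof.* Take a current with sources $\{y,g\}$ on the full graph and an independent sourceless current on the graph without $F$. Let $\leftrightarrow$ denote connection in their sum without using $F$. The switching lemma for nested graphs [14, Lemma 2.2] gives

$$P(p\leftrightarrow q)=\frac{\langle\sigma_y\sigma_g\sigma_p\sigma_q\rangle\,\langle\sigma_p\sigma_q\rangle_F}{\langle\sigma_y\rangle},\qquad \sigma_g=1 .$$

In the limit this gives

$$P(y\leftrightarrow g)=e_F(y),\qquad P(y\leftrightarrow u)=f_y(u),\qquad P(u\leftrightarrow g)=G(u-y)e_F(u).$$

The GHS inequality also gives

$$P(u\leftrightarrow u')\le[G(u-y)+G(u'-y)+G(u-u')]\,G(u-u').$$

For $N=\sum_u\mu_u1_{u\leftrightarrow g}$ we therefore have $E(N-1)^2\le V$ in the limit. Now (6) follows from

$$\sum_u\mu_uP(y\leftrightarrow u)\ge E[N1_{y\leftrightarrow g}]\ge P(y\leftrightarrow g)-\big(E(N-1)^2\big)^{1/2}.$$

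For (7), put both currents on the graph without $F$. Apply $(EN)^2\le EN^2$ with the same three-spin bound, and multiply by $m_F(y)^2/Q^2$. ∎

**Lemma 4.** *There are radii $R_j\to\infty$ with $B(2R_j)\le5^dB(R_j)$ and the following property. Suppose that $e_F(v)e_F(y)>0$. For large $L$, and then for large $j$, the set $U=\Lambda_{R_j}\setminus\Lambda_L$ satisfies*

$$\sum_Uf_vf_y\ge\tfrac1{16}e_F(v)e_F(y)B(R_j),\qquad \sum_Uf_x^2\le C\,e_F(x)^2B(R_j)\quad(x=v,y).$$

*Proof.* **Choice of radii.** Since $B(R)\le(2R+1)^d$, infinitely many $R$ satisfy $B(4R)\le5^dB(R)$. Divide $[R,2R]$ into $\lfloor\sqrt R\rfloor$ equal intervals, and let $R_j$ be the midpoint of one on which $B$ grows least. The doubling bound holds, and

$$B(R_j+r)/B(R_j-r)\to1\quad\text{for every fixed }r. \tag{8}$$

Write $\langle f,f'\rangle_j=B(R_j)^{-1}\sum_{\Lambda_{R_j}}ff'$. After passing to a subsequence, $\gamma(u)=\lim_j\langle G,G(\cdot-u)\rangle_j$ exists for all $u$.

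**A general computation.** Suppose that sets $U_j\subset\Lambda_{R_j}$ carry at least a quarter of $B(R_j)$. Put $\mu^j=G1_{U_j}/\sum_{U_j}G^2$. In Lemma 3 take $\mu=n^{-1}\sum_{k=1}^n\mu^{j_k}$, choosing $j_1\ll j_2\ll\dots\ll j_n$ successively.

The terms of the double sum in $V$ with equal indices contribute $O(1/n)$, by Cauchy–Schwarz and doubling.

For fixed $u$, Griffiths' inequality gives $G(u'-u)\le G(u')/G(u)$. The probability measures $\mu^jG$ escape to infinity, where $G$ vanishes. Cross terms containing two correlation factors at the outer point therefore tend to zero. What remains is

$$V=\frac2{n^2}\sum_{k<l}\sum_u\mu^{j_k}_uG(u-y)\,(G*\mu^{j_l})(u)-2\sum_u\mu_uG(u-y)e_F(u)+1+O(1/n)+o(1). \tag{9}$$

**Translates of $G$ agree.** Take $y=0$, $F=\emptyset$ and $U_j=\Lambda_{R_j}$. Then $(G*\mu^j)(u)\to\gamma(u)$, and $\gamma\le1$ by (8).

If the average of $\gamma$ under $G^2/B(R_j)$ stayed below $1-\eta$ for all large $j$, (9) would make $V$ negative. So the average of $\Delta^2=2-2\gamma$ tends to zero along some of the $j$.

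By (8),

$$\Delta(u-u')=\lim_j\|G(\cdot-u)-G(\cdot-u')\|_j,$$

so $\Delta(x)\le\Delta(u)+\Delta(u+x)$. Average over $u$, using $G(u)\le G(u+x)/G(x)$ and (8) for the last term. This gives $\Delta(x)=0$. Thus

$$\|G(\cdot-x)-G\|_j\to0\quad\text{for every }x. \tag{10}$$

**Lower bound.** Let $U_j=\{u\in\Lambda_{R_j}:f_y(u)<\frac12e_F(y)G(u)\}$. Suppose that it carries a quarter of $B(R_j)$ for infinitely many $j$. By (4), (9) and (10), $V$ can be made arbitrarily small. Then (6) gives $\frac12e_F(y)\ge e_F(y)$, a contradiction.

The same argument applies to $v$. For large $j$, the two exceptional sets and $\Lambda_L$ each carry less than a quarter of $B(R_j)$. On the rest, $f_vf_y\ge\frac14e_F(v)e_F(y)G^2$.

**Upper bound.** Choose $L$ so that $e_F\ge\frac12$ outside $\Lambda_L$. Use (7) with $\mu=f_y1_U$, and put $X^2=\sum_Uf_y^2$. Cauchy–Schwarz gives

$$\tfrac14X^4\le2e_F(y)X^3B(2R_j)^{1/2}+e_F(y)^2X^2B(2R_j).$$

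Hence $X\le9e_F(y)B(2R_j)^{1/2}$, and likewise for $v$. ∎

### 2.4 The loss caused by a backbone

Expand $m_F(v)$ in high-temperature graphs with sources $v$ and $g$, writing $t_a$ for the hyperbolic tangent of the coupling of bond $a$. Order the bonds at each site, with the ghost bond last. Starting at $v$, examine the unexamined bonds in order and follow the first one present. Continue until $g$ is reached. The resulting trail is the backbone [4].

For an initial trail $\omega$, let $\omega_+$ be its end, $|\omega|$ its length and $\bar\omega$ the set of examined bonds. Its weight is

$$\rho_F(\omega)=\prod_{a\in\omega}t_a\Big/\Big\langle\prod_{a\in\bar\omega}(1+t_a\sigma_a)\Big\rangle_{F\cup\bar\omega}.$$

Four standard properties will be used.

**(a)** The graphs beginning with $\omega$ contribute $\rho_F(\omega)\,m_{F\cup\bar\omega}(\omega_+)$ to $m_F(v)$. The same factorization holds for other sources.

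**(b)** We have $\rho_F(\omega)\le\prod_{a\in\omega}t_a$. By Griffiths' inequality, the weight increases when a coupling off $\omega$, or the field, is lowered.

**(c)** The trails that are about to examine a given bond from $u$ have total weight at most $\langle\sigma_v\sigma_u\rangle_F$. Indeed, they are disjoint events in the expansion of this correlation.

**(d)** If only trails of length at least $n$ are counted in (c), their weight is at most $\phi_n$. Here $\phi_n$ is the probability that the Fortuin–Kasteleyn cluster of $v$, excluding ghost bonds, has at least $n$ bonds. This holds because the high-temperature graph can be coupled inside the Fortuin–Kasteleyn configuration conditioned to connect its sources [15].

Along our sequence, $\phi_n$ converges to its critical value. That value tends to zero as $n\to\infty$, since there is no spontaneous magnetization at $T_c$.

**Lemma 5.** *There is $c>0$ with the following property. Whenever $e_F(v)e_F(y)>0$, for all large $n$,*

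$$\sum_{|\omega|=n}\rho_F(\omega)\,e_{F\cup\bar\omega}(\omega_+)\,e_{F\cup\bar\omega}(y)\le(1-cz^4)\,e_F(v)e_F(y).$$

*The sum is over lattice trails from $v$, with critical weights.*

*Proof.* Take $U$ from Lemma 4, with $L$ so large that (5) holds and $b_u\notin F$ for $u\in U$. Given the complete backbone from $v$, retain each traversed bond $b_u$, $u\in U$, independently with probability $\theta$. Call the retained set $A$.

Deleting a single bond $b_u$ obeys the exact identity

$$m_F(y)-m_{F\cup\{b_u\}}(y)=\frac{t\,D_F(y,b_u)}{1-t\langle\sigma_{b_u}\rangle_F}\ge t\,D_F(y,b_u). \tag{11}$$

For $x=v,y$ put

$$\Gamma_x(u,u')=\big(\langle\sigma_x\sigma_u\rangle_F+\langle\sigma_x\sigma_{u'}\rangle_F\big)\langle\sigma_u\sigma_{u'}\rangle .$$

Moving an argument from $u$ to $u+\ell$ changes these correlations by a factor of at most $1/t$. Delete the bonds of $A$ one at a time, and apply (11) and Lemma 2 at each step. This gives

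$$m_F(y)-m_{F\cup A}(y)\ge t\sum_{b_u\in A}D_F(y,b_u)-CQ\sum_{\substack{b_u,b_{u'}\in A\\u\ne u'}}\Gamma_y(u,u'). \tag{12}$$

By (b), the backbones that do not traverse $b_u$ have weight at most $m_{F\cup\{b_u\}}(v)$. By (11), those that do traverse it have weight at least $tD_F(v,b_u)$. By (a) and two uses of (c), those traversing both $b_u$ and $b_{u'}$ have weight at most $CQ\,\Gamma_v(u,u')$.

Let $\omega$ be the first $n$ steps of the backbone. We have $m_{F\cup\bar\omega}(y)\le m_{F\cup A}(y)$ unless some $b_u$, $u\in U$, is traversed later. By (d), that exception has weight at most $2|U|Q\phi_n$. Averaging (12) therefore yields

$$\begin{aligned}\sum_{|\omega|=n}\rho_F(\omega)\,m_{F\cup\bar\omega}(\omega_+)\,m_{F\cup\bar\omega}(y)\le{}&m_F(v)m_F(y)-\theta t^2\sum_{u\in U}D_F(v,b_u)D_F(y,b_u)\\&+C\theta^2Q^2\sum_{u,u'\in U}\Gamma_v\Gamma_y+2|U|Q^2\phi_n .\end{aligned}$$

Divide by $Q^2$ and take the limit. By Cauchy–Schwarz, the limit of $\sum\Gamma_v\Gamma_y$ is at most

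$$4B(2R_j)\Big(\sum_Uf_v^2\sum_Uf_y^2\Big)^{1/2}.$$

By (5) and Lemma 4, the right side becomes at most

$$e_F(v)e_F(y)\big[1-c\,z^2\theta B(R_j)+C\theta^2B(R_j)^2\big]+2|U|\phi_n .$$

Choose $\theta B(R_j)$ to be a small fixed multiple of $z^2$, and then take $n$ large. ∎

### 2.5 End of the proof

For $v\ne y$, explore the expansion of $\langle\sigma_v\sigma_y\rangle_F$ from $v$. Stop on reaching $y$, on reaching $g$, or after $n$ steps. For fixed $n$, the trails reaching $g$ contribute $O(hQ)=o(Q^2)$. By (b), the other trails have weights no larger than in zero field. Subtracting the zero-field expansion gives

$$\zeta_F(v,y)\le\sum_{|\omega|=n}\rho_F(\omega)\,\zeta_{F\cup\bar\omega}(\omega_+,y). \tag{13}$$

The limit passes through the sum by (b) and the summability of $J$. For $v=y$, (13) is trivial.

Let $\Theta$ be the least constant such that

$$\zeta_F(v,y)\le\Theta\,e_F(v)e_F(y)\quad\text{for all }F,v,y .$$

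By (4), $\Theta\le1$. Since $\zeta_\emptyset(0,\ell)=z$, we also have $\Theta\ge z$. But (13) and Lemma 5 give $\Theta\le(1-cz^4)\Theta$. This contradiction proves (ii) and completes the proof of the theorem. ∎

## 3. Particular cases

### 3.1 Ising–3D

For nearest-neighbour couplings on the simple cubic lattice, the transition is continuous [14] and $B=\infty$ [7]. Hence, unconditionally,

$$\frac{s(T,0)-s(T,h)}{Q(T,h)^2}\to0,\qquad (T-T_c)\chi\to\infty .$$

No potential of the form (1) with $A>0$ reproduces the entropy of this model near its critical point, whatever baseline is chosen.

### 3.2 Ising–2D

For any finite-range ferromagnet on $\mathbb Z^2$, Simon's inequality [16] bounds from below, by a positive constant, the sum of $G$ over a shell of fixed thickness at distance $r$. By Cauchy–Schwarz, that shell contributes at least $c/r$ to $B$, so $B=\infty$.

The Landau relation therefore fails whenever the transition is continuous. This includes models with further-neighbour couplings, for which no exact solution is available.

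### 3.3 Four and more dimensions

The nearest-neighbour transition is continuous for $d\ge4$ [6]. The bubble diverges for $d=4$ [7], and the infrared bound [17] makes it finite for $d\ge5$. Table 1 collects the conclusions.

| Model | $B$ | Isothermal $\Delta s/Q^2$ | $\kappa$ from assumed power laws |
|---|---|---|---|
| Landau potential | – | constant for $T\ge T_c$ | 0 |
| Ising–2D | infinite | tends to 0 | 0.75 |
| Ising–3D | infinite | tends to 0 | 0.26 |
| Ising–4D | infinite | tends to 0 | 0 |
| Ising, $d\ge5$ | finite | does not tend to 0 | 0 |

*Table 1. The exact criterion for nearest-neighbour models, compared with the exponent test. The values 0.75 and 0.26 are those of [1].*

## 4. Discussion

### 4.1 Comparison with the exponent test

In [1], a non-constant $\Delta s/Q^2$ is deduced from non-classical exponents. Here the isothermal deviation is derived from the Hamiltonian, and the condition for it is both necessary and sufficient. The criterion also decides the marginal case $d=4$, which the exponent $\kappa$ cannot distinguish from Landau behaviour.

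The isothermal ratio needs no specific-heat baseline, although it does require a field conjugate to $Q$. Where no such field is available, statement (iii) expresses the same criterion through the susceptibility, which can be obtained from diffuse scattering.

### 4.2 The zero-field limit

The quantity measured in [1] is $[s(T_c,0)-s(T,0)]/Q(T,0)^2$ below $T_c$. Under the static scaling hypothesis with $\alpha>0$, it and the ratio on the critical isotherm follow the same law, $\Delta s\propto Q^{(1-\alpha)/\beta}$. That identification is a hypothesis, and I have not proved that the zero-field ratio vanishes.

The theorem gives no rate of convergence, so it does not determine effective exponents or the width of the critical region. It also does not cover the XY and Heisenberg classes, because Lemmas 1 and 2 rely on the Ising structure.
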